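\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lct}{lct}

\begin{document}

\title{Singularities of polynomials whose Newton polytopes pack}
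\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible polynomial defines a hypersurface with rational singularities in the torus whenever the lattice translates of its Newton polytope do not overlap, and we determine when the same holds in affine space. No genericity of the coefficients is assumed. The case of the unit cube is the theorem of Bath, Musta\c{t}\u{a}, and Walther on square-free polynomials. More generally, a polytope has this packing property if and only if all effective $\Q$-divisors on the torus whose Newton polytopes fit inside it are divisorially log terminal. We also give a version in positive characteristic, and a result on the adjoint ideal of an arbitrary irreducible Laurent polynomial.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BMW}, Bath, Musta\c{t}\u{a}, and Walther proved that an irreducible \emph{square-free} polynomial, that is, one of degree at most $1$ in each variable, defines a hypersurface with rational singularities. The analogue in positive characteristic was obtained by Conca, De Stefani, N\'u\~nez-Betancourt, and Smirnov \cite{CDNS}, and Sarkar \cite{Sarkar} treated $\Q$-divisors of multidegree $(1,\ldots,1)$ on products of projective spaces. The result is also a case of Brion's theorem on multiplicity-free subvarieties of flag varieties \cite{Brion}, recently strengthened to $F$-rationality by Larson \cite{Larson}. For hypersurfaces in products of projective spaces, all these statements concern Newton polytopes lying in the unit cube.

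Our main result shows that the only property of the cube that is needed is that its lattice translates do not overlap. Unless stated otherwise, the ground field $\K$ is algebraically closed of characteristic $0$. We put $R=\K[x_1^{\pm1},\ldots,x_n^{\pm1}]$ and $T={\rm Spec}(R)\subset\A^n$. The Newton polytope $P(f)\subset\R^n$ of a nonzero $f\in R$ is the convex hull of its exponents. For a polytope $P\subset \R^n$, let $P^\circ$ be its relative interior, and let
$$\ell(P)=\max\big\{\lambda\geq 0\mid \lambda u\in P-P\ \text{for some nonzero}\ u\in\Z^n\big\}$$
be the largest lattice length of a segment in $P$ (the endpoints need not be lattice points). We say that $P$ \emph{packs} if $\ell(P)\leq 1$. Equivalently, the sets $u+P^\circ$, for $u\in\Z^n$, are pairwise disjoint.

\begin{thm}\label{thm_main}
Let $Z\subset\A^n$ be the hypersurface defined by an irreducible polynomial $f\in\K[x_1,\ldots,x_n]$, and suppose that $Z$ is not a coordinate hyperplane. If $P(f)$ packs, then $Z\cap T$ has rational singularities. In this case, $Z$ itself has rational singularities if and only if $P(f)$ contains a point all of whose coordinates are $<1$.
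\end{thm}

Both conditions on $P(f)$ are automatic when $f$ is square-free. All Delaunay polytopes pack, and some of them are not affinely equivalent to any $0/1$-polytope (see Section~\ref{section_comparison}). The last condition in the theorem is familiar for polynomials that are nondegenerate with respect to their Newton polyhedra (compare \cite{Howald}), but here the coefficients are arbitrary.

There is a statement that requires no irreducibility, and for which packing is also necessary. The Newton polytope of an effective $\Q$-divisor $\Delta=\sum_ic_i\dv(f_i)$ on $T$, where $c_i>0$ and $f_i\in R$, is the Minkowski sum $P(\Delta)=\sum_ic_iP(f_i)$. It is well defined up to translation. We say that a polytope \emph{fits} in a set if one of its real translates is contained in that set.

\begin{thm}\label{thm_dlt}
For a polytope $P\subset\R^n$, the following are equivalent:
\begin{enumerate}
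\item[i)] $P$ packs.
\item[ii)] $(T,\Delta)$ is divisorially log terminal for every effective $\Q$-divisor $\Delta$ such that $P(\Delta)$ fits in $P$.
\item[iii)] $(T,\Delta)$ is log canonical for every such $\Delta$.
\end{enumerate}
\end{thm}

In particular, every nonzero noninvertible $f\in R$ satisfies
$$\lct\big(T,\dv(f)\big)\geq 1/\ell\big(P(f)\big),$$
with equality for the powers of $x_1-1$. The right-hand side is the first Minkowski minimum of $P(f)-P(f)$, which was related to multiplicities of divisors by Ambro and Ito \cite{AI}.

In positive characteristic, we obtain the following extension of the main result of \cite{CDNS}.

\begin{thm}\label{thm_p}
Let $\K$ be algebraically closed of characteristic $p>0$. If $f_1,\ldots,f_s\in R$ are irreducible and $P(f_1\cdots f_s)$ packs, then all local rings of $R/(f_1,\ldots,f_s)$ are strongly $F$-regular.
\end{thm}

The method also gives a result with no assumption on the polytope. Let $\rho(P)$ be the dimension of the linear span of $\Z^n\cap(P-P)^\circ$. This is the number of independent directions in which $P$ contains a segment of lattice length $>1$, so $P$ packs if and only if $\rho(P)=0$. Recall that the adjoint ideal $\adj(Z)$ of a reduced hypersurface $Z$ vanishes exactly where $Z$ does not have rational singularities (see \cite[Section~3]{EL}).

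\begin{thm}\label{thm_adj}
Let $Z\subset T$ be defined by an irreducible $f\in R$, and let $P=P(f)$. The ideal $\adj(Z)$ is generated by Laurent polynomials whose Newton polytopes fit in $P^\circ$. Consequently, the locus where $Z$ does not have rational singularities is invariant under a subtorus of dimension $n-\rho(P)$, and it is empty if $\codim_T(Z_{\rm sing})>\rho(P)$. In particular, $Z$ has rational singularities if $\rho(P)\leq 1$, or if $\rho(P)=2$ and $Z$ is normal.
\end{thm}

The first two theorems are counterparts for tori of the results of Koll\'ar \cite[Theorem~17.13]{Kollar2} and Ein--Lazarsfeld \cite{EL} on theta divisors. Alexeev \cite{Alexeev} extended Koll\'ar's result to degenerations of principally polarized abelian varieties. This gives log canonicity for the particular polynomials, supported on Delaunay polytopes, that arise as limits of theta functions.

The proof in \cite{BMW} uses that square-free polynomials remain square-free under the substitutions $x_i\mapsto x_i+a_i$. Our hypothesis has no such invariance, and we argue in characteristic $p$ instead. Following Blickle, Musta\c{t}\u{a}, and Smith \cite{BMS}, who bounded in this way the degrees of generators of test ideals, we expand $f^{q-1}g$ in the monomial basis of $R$ over its subring of $q$th powers. For irreducible $f$, we show two facts about an ideal $I\not\subseteq(f)$ such that $f^{q-1}I\subseteq I^{[q]}$:
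\begin{enumerate}
\item[i)] There is $g\in I\smallsetminus(f)$ such that $P(g)$ fits in $P(f)$.
\item[ii)] If $g$ is chosen so that $P(g)$ can slide inside $P(f)$ in as many directions as possible, then $P(g)$ fits in $P(f)^\circ$.
\end{enumerate}
If $P(f)$ packs, then this $g$ is a monomial, and so $I=R$. Theorem~\ref{thm_dlt} requires in addition an induction on the dimension of the polytope.

\section{Review of log discrepancies and compatible ideals}\label{section_review}

Our reference for singularities of pairs is \cite{Kollar}. Let $X$ be a smooth variety and $\Delta$ an effective $\Q$-divisor on $X$. A \emph{divisor over} $X$ is a prime divisor $E$ on a smooth variety $X'$ with a birational morphism to $X$. We write $c_X(E)$ for the closure of its image, and put
$$a_E(X,\Delta)=1+\ord_E(K_{X'/X})-\ord_E(\Delta).$$
The pair $(X,\Delta)$ is \emph{log canonical} if $a_E(X,\Delta)\geq0$ for all $E$. It is \emph{divisorially log terminal} if, moreover, whenever $a_E(X,\Delta)=0$, the divisor $\Delta$ is reduced with simple normal crossings near the generic point of $c_X(E)$, and $c_X(E)$ is one of its strata there. We use two standard facts in characteristic $0$. For the first one, see \cite[Theorem~2.2]{BMW}. The second one is Inversion of Adjunction, see \cite[Theorem~7.5]{Kollar}.

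\begin{thm}\label{thm_ingredient}
Let $X$ be a smooth variety.
\begin{enumerate}
\item[i)] A prime divisor $Z\subset X$ has rational singularities if and only if $a_E(X,Z)>0$ for all $E$ such that $c_X(E)$ has codimension $\geq2$.
\item[ii)] If $H$ is a smooth prime divisor not contained in the support of $\Delta$ and $(H,\Delta\vert_H)$ is log canonical, then $(X,H+\Delta)$ is log canonical near $H$.
\end{enumerate}
\end{thm}

For the rest of this section, $\K$ is a perfect field of characteristic $p>0$ and $q=p^e$, with $e\geq1$. For an ideal $I\subseteq R$, we denote by $I^{[q]}$ the ideal generated by the $q$th powers of the elements of $I$. If $I$ is prime, then $I^{[q]}$ is $I$-primary, by the flatness of Frobenius. Every $G\in R$ can be written uniquely as
$$G=\sum_{u\in\{0,\ldots,q-1\}^n}x^uG_u^q,\qquad G_u\in R.$$
We have $G\in I^{[q]}$ if and only if $G_u\in I$ for all $u$. Since distinct summands have no monomials in common, we also have
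\begin{equation}\label{eq_support}
u+qP(G_u)\subseteq P(G)\quad\text{whenever}\quad G_u\neq0.
\end{equation}

Let $\Delta$ be an effective divisor on $T$ with coefficients in $\Z_{(p)}$. If $(q-1)\Delta$ is integral, as is the case for sufficiently divisible $e$, we denote by $F_q\in R$ an equation of $(q-1)\Delta$. An ideal $I$ is \emph{compatible} with $\Delta$ if $F_qI\subseteq I^{[q]}$ for all sufficiently divisible $e$. An irreducible closed subset $W\subseteq T$ is an \emph{$F$-center} of $\Delta$ if its ideal $I_W$ is compatible with $\Delta$; this notion comes from \cite{Schwede}. Since $I_W^{[q]}$ is primary, the condition can be checked at the generic point of $W$. The next lemma is known (see \cite{HW} and \cite{Schwede}), and we include the short proof.

\begin{lem}\label{lem_cartier}
Let $E$ be a divisor over $T$ and let $W=c_T(E)$. If $a_E(T,\Delta)\leq0$, then $W$ is an $F$-center of $\Delta$. If $a_E(T,\Delta)<0$, then $F_q\in I_W^{[q]}$ whenever $(q-1)\Delta$ is integral.
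\end{lem}

\begin{proof}
Let $\omega=\bigwedge_i dx_i/x_i$ and $a=1+\ord_E(\omega)=a_E(T,0)$. The $e$th iterate $\kappa$ of the Cartier operator on rational top forms satisfies $\kappa(h^q\eta)=h\kappa(\eta)$ and preserves regularity along $E$. Therefore
$$q\big(1+\ord_E\kappa(\eta)\big)\geq1+\ord_E(\eta).$$
Since $\kappa(x^{-u}G\omega)=G_u\omega$, we get $q(\ord_E(G_u)+a)\geq\ord_E(G)+a$. For $G=F_qg$, this reads
$$q\cdot\ord_E(G_u)\geq\ord_E(g)-(q-1)a_E(T,\Delta).$$
As $I_W=\{h\in R\mid \ord_E(h)>0\}$, the two assertions follow by taking $g\in I_W$ and $g=1$, respectively.
\end{proof}

We will use the following result of Takagi \cite{Takagi1}, in the formulation of \cite{Takagi2}, only for Theorem~\ref{thm_adj}.

\begin{thm}\label{thm_takagi}
Let $Z\subset T$ be defined by an irreducible $f$ in characteristic $0$, and choose models of $f$ and $\adj(Z)$ over a finitely generated $\Z$-algebra $A$. For a general closed point of ${\rm Spec}(A)$, the reduction of $\adj(Z)$ is the smallest ideal $I\not\subseteq(f)$ such that $f^{q-1}I\subseteq I^{[q]}$ for all $q$.
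\end{thm}

\section{Proofs of the main results}

We first work over an algebraically closed field $\K$ of characteristic $p>0$, with $\Delta$ and $F_q$ as in the previous section. The exponent $e$ is always assumed to be sufficiently divisible. A \emph{stratum} of $\Delta$ is an irreducible component of an intersection of prime divisors that have coefficient $1$ in $\Delta$; the empty intersection is $T$. We will often use that if $P$ packs, then so does every polytope that fits in $P$.

\begin{lem}\label{lem_pure}
Suppose that $P(\Delta)$ packs.
\begin{enumerate}
\item[i)] For every irreducible closed $W\subseteq T$, we have $F_q\notin I_W^{[q]}$ and $\mult_W(\Delta)\leq\codim(W)$. If equality holds, then $W$ is an $F$-center of $\Delta$.
\item[ii)] Let $Z_i=\dv(f_i)$, for $1\leq i\leq s$, be distinct prime divisors with coefficient $1$ in $\Delta$, and let $Y$ be an irreducible component of their intersection. Then $Y$ has codimension $s$ and lies on no other component of $\Delta$, and $f_1,\ldots,f_s$ is a regular system of parameters of ${\mathcal O}_{T,Y}$. In particular, $(I_Y^{[q]}:F_q)=I_Y$.
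\end{enumerate}
\end{lem}

\begin{proof}
If two distinct exponents of $F_q$ were congruent modulo $q$, we would have $\ell(P(\Delta))\geq q/(q-1)$. Therefore every nonzero $(F_q)_u$ is a monomial, hence a unit, and $F_q\notin I_W^{[q]}$. Let $\fm$ be the maximal ideal of ${\mathcal O}_{T,W}$ and $r=\codim(W)$. Since $F_q\notin\fm^{[q]}\supseteq\fm^{r(q-1)+1}$, we get $\mult_W(\Delta)\leq r$. If equality holds, then $F_q\fm\subseteq\fm^{[q]}$. This proves i).

In ii), we have $\codim(Y)\leq s\leq\mult_Y(\Delta)\leq\codim(Y)$, which gives the first two assertions. Let now $\fm$ be the maximal ideal of ${\mathcal O}_{T,Y}$. If the $f_i$ do not generate $\fm$, then they lie in $J+\fm^2$ for an ideal $J\subset\fm$ with $s-1$ generators. In this case
$$F_q\in J^{s(q-1)}+\fm^{s(q-1)+1}\subseteq\fm^{[q]},$$
contradicting i). The last assertion follows from $\big(\fm^{[q]}:(f_1\cdots f_s)^{q-1}\big)=\fm$.
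\end{proof}

The next lemma is the main step. It does not assume packing, and its proof works over any perfect field. Note that a homomorphism $\nu\colon\Z^n\to\Z$ defines a grading of $R$ by $\Z$, and thus also a grading by $\Z/m\Z$ for every $m\geq1$.

\begin{lem}\label{lem_key}
Let $P=P(\Delta)$, let $\fp\subset R$ be a prime ideal such that $(\fp^{[q]}:F_q)=\fp$ for all sufficiently divisible $e$, and let $I\not\subseteq\fp$ be an ideal compatible with $\Delta$. There is $g\in I\smallsetminus\fp$ for which one of the following holds:
\begin{enumerate}
\item[a)] $P(g)$ fits in $P^\circ$.
\item[b)] There are a surjective homomorphism $\nu\colon\Z^n\to\Z$, nonconstant on $P$, and a power $q_0$ of $p$ such that $\fp$ is homogeneous for the corresponding $\Z$-grading, and for all sufficiently divisible $e$, the class of $F_qg$ in $R/\fp^{[q]}$ is homogeneous for the grading by $\Z/(q/q_0)\Z$.
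\end{enumerate}
\end{lem}

\begin{proof}
By fixing equations for the components of $\Delta$, we may assume that $P$ is a rational polytope and $P(F_q)=(q-1)P$. For a nonzero $h\in R$, let
$$C(h)=\{\xi\in\R^n\mid \xi+P(h)\subseteq P\}.$$
This is either empty or a rational polytope. Up to translation by $\Z^n$, only finitely many lattice polytopes fit in $P$. Hence there is a positive integer $N$ such that the vertices of all $C(h)$ lie in $\frac1N\Z^n$.

Let $g\in I\smallsetminus\fp$ and $G=F_qg$. Since $G\in I^{[q]}\smallsetminus\fp^{[q]}$, all $G_u$ lie in $I$, and at least one of them is not in $\fp$. For every nonzero $G_u$, we deduce from (\ref{eq_support}) that
\begin{equation}\label{eq_contract}
\tfrac uq+P(G_u)\subseteq\big(1-\tfrac1q\big)P+\tfrac1qP(g).
\end{equation}
For each $q$, choose $u$ with $G_u\notin\fp$. As $q$ grows, the points $u/q$ and the lattice polytopes $P(G_u)$ stay in a bounded set. Along a subsequence, $P(G_u)$ is thus constant and $u/q$ converges. Taking the limit in (\ref{eq_contract}), we see that $C(h)\neq\emptyset$ for some $h\in I\smallsetminus\fp$.

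We now choose $g\in I\smallsetminus\fp$ such that $C(g)$ is nonempty and of maximal dimension. If $\dim C(g)=\dim P$, then $\xi+P(g)\subseteq P^\circ$ for every $\xi\in C(g)^\circ$, and a) holds. Otherwise, since $C(g)$ is rational, there is a surjective $\nu\colon\Z^n\to\Z$ that is nonconstant on $P$ and takes a constant value $\gamma$ on $C(g)$.

Put again $G=F_qg$, and suppose that $G_u\notin\fp$. By (\ref{eq_contract}), we have
$$\tfrac1q\big(u+C(g)\big)\subseteq C(G_u).$$
The maximality of $\dim C(g)$ implies that these two polytopes have the same affine span. Therefore $\nu$ is constant on $C(G_u)$, with value $(\nu(u)+\gamma)/q$, and this number must lie in $\frac1N\Z$. Let $q_0$ be the largest power of $p$ dividing $N$, and assume $q\geq q_0$. We conclude that the integers $\nu(u)$ with $G_u\notin\fp$ are all congruent modulo $q/q_0$. In other words,
$$G'=\sum_{G_u\notin\fp}x^uG_u^q$$
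is homogeneous for the grading by $\Z/(q/q_0)\Z$. Note that $G'\equiv G$ modulo $\fp^{[q]}$.

The ideal $\fp^{[q]}$ is generated by elements of degree $0$ for this grading, hence $\fp=(\fp^{[q]}:G')$ is homogeneous for it as well. For any given element of $\fp$ and for large $q$, its homogeneous components for the gradings by $\Z$ and by $\Z/(q/q_0)\Z$ are the same. Therefore $\fp$ is homogeneous for the $\Z$-grading, and b) holds.
\end{proof}

We can now describe all $F$-centers when the Newton polytope packs.

\begin{prop}\label{prop_centers}
If $P(\Delta)$ packs, then every $F$-center $W$ of $\Delta$ is a stratum of $\Delta$.
\end{prop}

\begin{proof}
We use induction on the dimension of $P=P(\Delta)$. Discarding the components of $\Delta$ that do not contain $W$ preserves the hypotheses and does not increase $\dim P$, so we may assume that there are no such components. The coefficients of $\Delta$ are $\leq1$ by Lemma~\ref{lem_pure}, and we write
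$$\Delta=Z_1+\ldots+Z_s+B,\qquad Z_i=\dv(f_i),\qquad B=\sum_jc_j\dv(b_j),$$
where the $f_i$ and $b_j$ are pairwise nonassociate irreducible elements and $0<c_j<1$. Let $Y$ be an irreducible component of $Z_1\cap\ldots\cap Z_s$ that contains $W$. We suppose that $W\neq Y$ and derive a contradiction.

By Lemma~\ref{lem_pure}, we may apply Lemma~\ref{lem_key} to $\fp=I_Y$ and $I=I_W$, and we obtain an element $g\in I_W\smallsetminus\fp$. A translate of $P^\circ$ contains at most one lattice point, so in case a) the element $g$ would be a unit. We are thus in case b); in particular, we are done if $\dim P=0$. After a monomial change of coordinates, we have $R=R_0[t^{\pm1}]$, where $R_0$ is a Laurent polynomial ring and $\nu$ is the degree in $t$. Moreover, $\fp=\fp_0R$ for a prime ideal $\fp_0$ of $R_0$.

Let $M_B$ be the intersection of $\Z^n$ with the linear span of $P(B)-P(B)$, and let $R_B\subseteq R$ be the subring spanned by the monomials with exponents in $M_B$. After multiplying by monomials, we may assume that all $b_j$ lie in $R_B$. We need the following two facts.

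\begin{claim}\label{claim1}
Each $Z_i$ is defined by an element of $R_0$.
\end{claim}

\begin{claim}\label{claim2}
We have $R_B\cap\fp=0$.
\end{claim}

In order to prove Claim~\ref{claim1}, we may assume $s\geq1$. Write $f_i=\sum_{m\in S_i}f_{i,m}t^m$, with all $f_{i,m}\in R_0$ nonzero. Note that $f_{i,m}\in\fp_0$. For $\mathbf m=(m_1,\ldots,m_s)\in\prod_iS_i$, let $D_{\mathbf m}=\sum_i\dv(f_{i,m_i})$. We choose positive $\lambda_{\mathbf m}\in\Z_{(p)}$ with sum $1$ and put
$$D=\sum_{\mathbf m}\lambda_{\mathbf m}D_{\mathbf m}.$$
Each $P(D_{\mathbf m})$ fits in $P$, and since $P$ is convex, so does $P(D)$. As $\nu$ is constant on $P(D)$ but not on $P$, we have $\dim P(D)<\dim P$. Furthermore, $\mult_Y(D)\geq s=\codim(Y)$, hence $Y$ is an $F$-center of $D$ by Lemma~\ref{lem_pure}. By induction, $Y$ is a stratum of $D$, so there are at least $s$ distinct prime divisors with coefficient $1$ in $D$.

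Let $H$ be one of them. The coefficients of each $D_{\mathbf m}$ are $\leq1$ by Lemma~\ref{lem_pure}, hence $H$ appears in every $D_{\mathbf m}$. It follows that there is $i$ such that $f_{i,m}$ vanishes on $H$ for all $m\in S_i$: otherwise, we could choose $\mathbf m$ so that no $f_{i,m_i}$ vanishes on $H$. For this $i$, we have $H=Z_i$. Therefore all of $Z_1,\ldots,Z_s$ are components of $D$. Every component of $D$ is defined by an element of $R_0$, and this gives Claim~\ref{claim1}.

For Claim~\ref{claim2}, suppose that $h\in R_B\cap\fp$ is nonzero. If $\epsilon\in\Z_{(p)}$ is positive and small, then $\epsilon P(h)$ fits in $P(B)$. The Newton polytope of $Z_1+\ldots+Z_s+\epsilon\dv(h)$ thus packs, while the multiplicity of this divisor along $Y$ is $>s$. This contradicts Lemma~\ref{lem_pure}.

We now combine the two claims. By Claim~\ref{claim1}, we may take all $f_i$ in $R_0$. Since $\nu$ is nonconstant on $P$, one of the $b_j$, say $b_1$, is not homogeneous. Let $k$ be an algebraic closure of the fraction field of $R_0/\fp_0$, and denote by $\overline h$ the image of $h\in R$ in $R/\fp\subseteq k[t^{\pm1}]$.

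We can write $R_B=R_1[z^{\pm1}]$, where $R_1=R_B\cap R_0$ and $z$ is a monomial of degree $d>0$. By Claim~\ref{claim2}, the fraction field $k_1$ of $R_1$ embeds in $k$. In the localization $k_1[z^{\pm1}]$ of $R_B$, the element $b_1$ is irreducible and relatively prime to the other $b_j$. It therefore has a root in $k^*$ which is not a root of any other $b_j$, and whose multiplicity is a power of $p$ (possibly $1$). Since $\overline z=\beta t^d$ for some $\beta\in k^*$, passing from $z$ to $t$ multiplies all root multiplicities by the largest power of $p$ dividing $d$. We obtain $\alpha\in k^*$ and an integer $a\geq0$ such that
$$\ord_\alpha(\overline{b_1})=p^a\quad\text{and}\quad\ord_\alpha(\overline{b_j})=0\ \text{ for }j\neq1.$$

By Lemma~\ref{lem_pure} applied to $Z_1+\ldots+Z_s$, multiplication by $(f_1\cdots f_s)^{q-1}$ gives an injective map $R/\fp\to R/\fp^{[q]}$, and this map preserves degrees. Condition b) thus implies that the nonzero Laurent polynomial $\overline g\cdot\prod_j\overline{b_j}^{\,(q-1)c_j}$ is a power of $t$ times a polynomial in $t^{q/q_0}$. Since $q/q_0$ is a power of $p$, it divides the multiplicity of every nonzero root. In particular,
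$$q/q_0\quad\text{divides}\quad\ord_\alpha(\overline g)+(q-1)c_1p^a.$$
As $q$ can be arbitrarily large, the element $\ord_\alpha(\overline g)-c_1p^a$ of $\Z_{(p)}$ is divisible by every power of $p$, hence it is $0$. Therefore $c_1\in\Z[1/p]\cap\Z_{(p)}=\Z$, contradicting $0<c_1<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_p}]
Let $J=(f_1,\ldots,f_s)$ and $\Delta=\dv(f_1\cdots f_s)$, so that we may take $F_q=(f_1\cdots f_s)^{q-1}\in(J^{[q]}:J)$ for every power $q$ of $p$. Let $\fm\supseteq J$ be a maximal ideal. By Lemma~\ref{lem_pure}, the divisor $\Delta$ is reduced and $(R/J)_\fm$ is a generically reduced complete intersection, hence it is reduced. Glassbrenner's criterion \cite{Glassbrenner} says that this ring is strongly $F$-regular if, for every $g$ outside the minimal primes of $JR_\fm$, we have $g(J^{[q]}:J)\not\subseteq\fm^{[q]}$ for some $q$. It is thus enough to show that the ideal
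$$\fs=\{g\in R\mid F_qg\in\fm^{[q]}\ \text{for all}\ q\}$$
is a minimal prime of $J$ contained in $\fm$. Clearly $J\subseteq\fs$, and $\fs\subseteq\fm$ by Lemma~\ref{lem_pure}.

This ideal is the splitting prime of \cite{AE}; let us recall why it is prime and compatible with $\Delta$. If $G=F_qg=\sum_ux^uG_u^q$ and $h\in R$, then
$$F_{qq'}gh^q=\sum_ux^u(F_{q'}hG_u)^q,$$
and this lies in $\fm^{[qq']}$ if and only if $F_{q'}hG_u\in\fm^{[q']}$ for all $u$. Taking $h=1$, we see that $g\in\fs$ implies $G_u\in\fs$ for all $u$, so $\fs$ is compatible. If $g,h\notin\fs$, we choose $q$ such that some $G_u\notin\fm$, and $q'$ such that $F_{q'}h\notin\fm^{[q']}$. Then $gh^q\notin\fs$, hence $gh\notin\fs$, so $\fs$ is prime.

By Proposition~\ref{prop_centers}, the ideal $\fs$ is a minimal prime of the ideal generated by some of the $f_i$. Since it contains $J$, it is a minimal prime of $J$.
\end{proof}

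From now on, $\K$ is again algebraically closed of characteristic $0$.

\begin{proof}[Proof of Theorem~\ref{thm_dlt}]
The implication ii)$\Rightarrow$iii) is clear. If $P$ does not pack, then $\lambda u\in P-P$ for a nonzero $u\in\Z^n$ and a rational $\lambda>1$. The Newton polytope of $\Delta=\lambda\dv(x^u-1)$ then fits in $P$, and $(T,\Delta)$ is not log canonical. This proves iii)$\Rightarrow$i).

Suppose now that $P(\Delta)$ packs. Let $E\subset X'$ be a divisor over $T$ with $a_E(T,\Delta)\leq0$, and let $r$ be the codimension of $W=c_T(E)$. We choose models of $X'\to T$, $E$, $W$, and of equations for the components of $\Delta$, over a finitely generated $\Z$-subalgebra $A$ of $\K$. We pass to the geometric fiber over a general closed point of ${\rm Spec}(A)$. Its characteristic does not divide the denominators of $\Delta$, and the components of $\Delta$ remain distinct prime divisors with the same Newton polytopes. Moreover, the following are unchanged: the number $a_E(T,\Delta)$, the equality $W=c_T(E)$, the codimension of $W$, the set of components containing $W$, and the generic rank along $W$ of the differentials of their equations.

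Lemmas~\ref{lem_cartier} and \ref{lem_pure}(i) show that $a_E(T,\Delta)=0$ and that the reduction of $W$ is an $F$-center. By Proposition~\ref{prop_centers} and Lemma~\ref{lem_pure}(ii), exactly $r$ components of $\Delta$ contain $W$, they have coefficient $1$, and they are smooth and transversal at the generic point of $W$. This gives ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Since $Z\cap T$ is a prime divisor, Theorem~\ref{thm_dlt} implies that $a_E(\A^n,Z)>0$ whenever $c_{\A^n}(E)$ meets $T$ and has codimension $\geq2$. The first assertion follows from Theorem~\ref{thm_ingredient}(i).

For a primitive $v\in\Z_{\geq0}^n$, let $|v|$ be the sum of its entries and $m(v)=\min_{u\in P(f)}\langle u,v\rangle$. The corresponding toric divisor $E_v$ over $\A^n$ satisfies $a_{E_v}(\A^n,Z)=|v|-m(v)$. The polytope $P(f)$ contains a point with all coordinates $<1$ if and only if $(1,\ldots,1)$ is an interior point of $P(f)+\R_{\geq0}^n$, that is, if and only if
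\begin{equation}\label{eq_toric}
|v|>m(v)\quad\text{for all primitive}\quad v\in\Z^n_{\geq0}.
\end{equation}
This inequality holds for the standard basis vectors, since no variable divides $f$. For every other $v$, the set $c_{\A^n}(E_v)$ has codimension $\geq2$. Therefore (\ref{eq_toric}) is necessary for $Z$ to have rational singularities.

Conversely, assume (\ref{eq_toric}). We need to show that $a_E(\A^n,Z)>0$ when $c_{\A^n}(E)\cap T=\emptyset$. Choose a smooth subdivision of $\R^n_{\geq0}$ such that the function $m$ is linear on each cone, and let $X\to\A^n$ be the corresponding proper birational toric morphism. Let $U\simeq\A^n$ be a chart of $X$ that meets $c_X(E)$, given by a cone with generators $v_1,\ldots,v_n$. In the corresponding coordinates, we have
$$f=y_1^{m(v_1)}\cdots y_n^{m(v_n)}h,$$
where $h$ is a polynomial with $h(0)\neq0$. The polytope $P(h)$ is lattice equivalent to $P(f)$, hence it packs.

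The restriction of $h$ to any torus orbit in $U$ is nonzero, and its Newton polytope is a face of $P(h)$. By Theorem~\ref{thm_dlt}, it defines a log canonical pair on that orbit. Applying Theorem~\ref{thm_ingredient}(ii) once for each coordinate vanishing on the orbit, we conclude that $(U,\Gamma)$ is log canonical, where $\Gamma=\dv(y_1\cdots y_nh)$. Since $K_{U/\A^n}=\sum_j(|v_j|-1)\dv(y_j)$, we have
$$a_E(\A^n,Z)=a_E(U,\Gamma)+\sum_{j=1}^n\big(|v_j|-m(v_j)\big)\ord_E(y_j).$$
All terms are nonnegative and $\ord_E(y_j)>0$ for some $j$. Therefore $a_E(\A^n,Z)>0$ by (\ref{eq_toric}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_adj}]
Let us call $g$ \emph{interior} if $P(g)$ fits in $P^\circ$. Consider first the reduction at a general closed point, as in Theorem~\ref{thm_takagi}; the polynomial $f$ remains irreducible, with Newton polytope $P$. Let $I$ be the reduction of $\adj(Z)$, and let $J$ be the ideal generated by the interior elements of $I$.

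We apply Lemma~\ref{lem_key} to $\Delta=\dv(f)$ and $\fp=(f)$. Case b) cannot occur: if $(f)$ is homogeneous, then so is $f$, and $\nu$ is constant on $P$. Therefore $J\not\subseteq(f)$. On the other hand, if $g\in I$ is interior and $G=f^{q-1}g$, then every nonzero $G_u$ lies in $I$, and it is interior by (\ref{eq_contract}). Hence $f^{q-1}J\subseteq J^{[q]}$ for all $q$, and Theorem~\ref{thm_takagi} gives $J=I$.

Up to translation by $\Z^n$, only finitely many lattice polytopes $Q$ fit in $P^\circ$. In characteristic $0$, the ideal $J_0$ generated by the interior elements of $\adj(Z)$ is thus generated by the kernels of finitely many maps
$$\bigoplus_{u\in Q\cap\Z^n}\K x^u\longrightarrow R/\adj(Z).$$
By generic freeness, the formation of these kernels and of $\adj(Z)/J_0$ commutes with reduction at a general closed point. We conclude that $J_0=\adj(Z)$.

The difference of two exponents of an interior element lies in $(P-P)^\circ$. The zero-locus of $\adj(Z)$ is therefore invariant under the largest subtorus on which all characters in $\Z^n\cap(P-P)^\circ$ are trivial. This subtorus has dimension $n-\rho(P)$, so the zero-locus, if nonempty, has codimension $\leq\rho(P)$ in $T$. Since it is contained in $Z_{\rm sing}$, which has codimension $\geq2$ in $T$ (and $\geq3$ if $Z$ is normal), the remaining assertions follow.
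\end{proof}

\section{Comparison with the results on square-free polynomials}\label{section_comparison}

Let $f$ be irreducible and square-free, and not a scalar multiple of a variable. The polytope $P(f)$ packs, since it lies in $[0,1]^n$. Each variable is missing from some monomial of $f$, so the average of the exponents of $f$ has all coordinates $<1$. Theorem~\ref{thm_main} thus recovers \cite[Theorem~1.1]{BMW}. Since a translation of the variables moves any given point of $\A^n$ into $T$, Theorem~\ref{thm_p} similarly recovers the $F$-rationality result of \cite{CDNS}. For the same reason, Theorem~\ref{thm_adj} shows that in \cite[Theorem~1.1]{BMW} one of the variables may have arbitrary degree: if $P\subseteq[0,d]\times[0,1]^{n-1}$, then $\rho(P)\leq1$.

If $\Delta$ is an effective $\Q$-divisor of multidegree $(1,\ldots,1)$ on a product $X$ of projective spaces, then the Newton polytope of its restriction to the torus fits in the unit cube. As $X$ is homogeneous, Theorem~\ref{thm_dlt} implies that $(X,\Delta)$ is divisorially log terminal. The cases when $\lfloor\Delta\rfloor$ is zero or prime are \cite[Theorem~A]{Sarkar}.

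We next give examples that do not reduce to the square-free case.

\begin{eg}
A \emph{Delaunay polytope} is the convex hull of the lattice points closest to a given point, for some Euclidean metric. These polytopes are the cells of a lattice-periodic decomposition of $\R^n$, hence they pack. Consider, for instance, the $27$ shortest vectors in a nontrivial coset of the root lattice $E_6\simeq\Z^6$ in its dual. After a translation, they give $27$ monomials in six variables. By Theorem~\ref{thm_main}, every linear combination of them that is irreducible in $R$ defines a hypersurface in $T$ with rational singularities.

No monomial change of coordinates, even with rational exponents, makes these monomials square-free up to a common factor. Indeed, no nonzero linear form takes only two values on the $27$ vectors. To see this, recall that the vectors correspond to the lines on a smooth cubic surface, and that three coplanar lines correspond to vectors with sum $0$. After scaling, the two values would have to be $2$ and $-1$, with exactly one line of value $2$ in each tritangent plane. The sum of all $27$ vectors is $0$, so there would be nine such lines, and they would be pairwise disjoint. However, a cubic surface contains at most six pairwise disjoint lines.
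\end{eg}

\begin{eg}
The tangent cone of a square-free hypersurface at any point is again defined by a square-free polynomial, hence it is reduced. This fails for the hypersurfaces in Theorem~\ref{thm_main}. If $a,b,c\geq2$ are pairwise coprime, then the Newton polytope of $x^a+y^b+z^c$ is a unimodular triangle, so it packs. The criterion in the theorem becomes the classical condition $\frac1a+\frac1b+\frac1c>1$, satisfied by the $E_8$ singularity.
\end{eg}

It is shown in \cite[Lemma~3.3]{BMW} that all square-free polynomials, irreducible or not, define log canonical pairs. Theorem~\ref{thm_dlt} gives the optimal extension of this fact for $\Q$-divisors. For integral divisors, the exact condition is a weaker one, and it comes from characteristic $2$.

\begin{prop}\label{prop_lc}
If the exponents of a nonzero $f\in R$ are pairwise incongruent modulo $2$, then $(T,\dv(f))$ is log canonical. Consequently, for a lattice polytope $P$, all nonzero $f$ with $P(f)\subseteq P$ define log canonical pairs on $T$ if and only if $P$ does not contain three collinear lattice points.
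\end{prop}

\begin{proof}
After rescaling the variables, it is enough to consider the point $w=(1,\ldots,1)$, and we may assume that it lies on $Z=\dv(f)$. Choose a valuation ring of $\K$ with residue characteristic $2$, and scale $f$ so that its coefficients lie in this ring and one of them is $1$. If $A$ is the ring generated by the coefficients, then ${\rm Spec}(A)$ has a geometric point of characteristic $2$. The corresponding reduction $\overline f$ is nonzero. For $q=2$, all its nonzero components $\overline f_u$ are monomials, hence $\overline Z=\dv(\overline f)$ gives a log canonical pair by Lemma~\ref{lem_cartier}.

By Zhu's formula \cite{Zhu}, the log canonical threshold of $\overline Z$ is $n-\sup_m\dim(\overline Z_m)/(m+1)$, where $\overline Z_m$ is the $m$th jet scheme. Therefore $\dim(\overline Z_m)\leq(m+1)(n-1)$. The $m$-jets of the hypersurface centered at $w$ form a weighted cone over ${\rm Spec}(A)$, so their dimension is upper semicontinuous on ${\rm Spec}(A)$. It follows that the scheme $Z_{m,w}$ of such jets over $\K$ has dimension $\leq(m+1)(n-1)$. Musta\c{t}\u{a}'s formula $\lct_w(T,Z)=n-\sup_m\dim(Z_{m,w})/(m+1)$ from \cite{Mustata} now gives $\lct_w(T,Z)\geq1$. (This use of semicontinuity follows \cite[Section~4]{Zhu}.)

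If two distinct lattice points of $P$ are congruent modulo $2$, then their midpoint is a third lattice point of $P$. Conversely, if $P$ contains three collinear lattice points, then it contains the exponents of some $x^v(x^u-1)^2$ with $u\neq0$. This gives the second assertion.
\end{proof}

For rational singularities of integral divisors, we do not have such an exact description. The polynomial $x^2y+xy^2-3xy+1$ is irreducible and defines a curve with a node at $(1,1)$. Its Newton polygon has $\rho=2$ and $\ell=3/2$. Therefore the bound $\rho(P)\leq1$ in Theorem~\ref{thm_adj} is sharp, and the hypothesis of Proposition~\ref{prop_lc} is not enough for Theorem~\ref{thm_main}. Our results leave open the following range.

\begin{question}
If $f\in R$ is irreducible and $1<\ell(P(f))<3/2$, does $f$ define a hypersurface in $T$ with rational singularities?
\end{question}

\end{document}
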